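\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathbb D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Maximal Third Chern Class on $X_5$ via a Hyperplane Section]{The Generic Hyperplane Section and Rank Two Sheaves With Maximal Third Chern Class on the Fano Threefold $X_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vassiliev's classification of semistable rank two sheaves with maximal $c_3$ on the Fano threefold $X_5$, and we correct it in the case $c_1=0$, $c_2=3$. All bounds with $c_2\ge 2$ follow from one Castelnuovo-type inequality on the generic hyperplane section of $X_5$. The proof needs neither tilt-stability nor Bridgeland stability.
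\end{abstract}

\maketitle

\section{Introduction}

In this work we reprove, by classical methods, the main theorem of Vassiliev's article \cite{V}. It bounds the third Chern class of a Gieseker semistable rank two sheaf on the Fano threefold of index 2 and degree 5, and it describes the sheaves attaining the bound.

The first result of this kind is due to Hartshorne \cite[Theorem 8.2]{H}, who treated stable reflexive sheaves on $\mathbb P^3$. Schmidt \cite{Sch} used wall-crossing in the derived category to handle all semistable rank two sheaves on $\mathbb P^3$. His method was carried over to the quadric by Tikhomirov and Vassiliev \cite{TV}, and to $X_5$ by Vassiliev, for low discriminant in \cite{V0} and in general in \cite{V}. The argument of \cite{V0,V} is the only earlier one known to us. It relies on Li's generalized Bogomolov--Gieseker inequality \cite{Li}, on a separate search for walls for each of more than twenty Chern characters, and on an induction on the discriminant.

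Let $X=X_5\subset\mathbb P^6$ be a smooth three-dimensional linear section of $\mathrm{Gr}(2,5)$, and let $\UU$ and $\QQ$ be its tautological subbundle and quotient bundle. We regard Chern classes on $X$ as integers. Given a hyperplane section $H$, possibly singular, and a line $L$ or a conic $C$ on it, we write $\II_{L,H},\II_{C,H}\subset\OO_H$ for their ideals. Put $\DD(G)=\mathcal Ext^1(G,\OO_X)$. For $d\in\mathbb Z$ the symbol $G_d$ stands for any sheaf of the following form:
\begin{equation}\label{Gd}
\begin{gathered}
G_{-2}=\II_{C,H},\qquad G_{-1}=\II_{L,H},\qquad G_0=\OO_H,\\
G_1=\DD(\II_{L,H})(-1),\qquad G_2=\DD(\II_{C,H})(-1),\qquad G_{d+5m}=G_d(m).
\end{gathered}
\end{equation}
We keep the error term of \cite{V}, which depends on the fractional part of its argument:
$$\varepsilon(x)=
\begin{cases}
0, & \mathrm{frac}(x)\in\{\frac 12,\frac 35\},\\
\frac{2}{25}, & \mathrm{frac}(x)\in\{0,\frac{1}{10},\frac 15,\frac{9}{10}\},\\
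\frac{3}{25}, & \mathrm{frac}(x)\in\{\frac{3}{10},\frac 25,\frac{7}{10},\frac 45\}.
\end{cases}$$

\begin{theorem}\label{main}
The Chern classes of a Gieseker semistable rank two sheaf $E$ on $X$ have the following properties. All sequences below are exact.\\
(1) For $c_1=-1$ one has $c_2\ge 2$.\\
(1.1) For $c_2=2$ one has $c_3\le 0$, and equality gives $E\cong\UU$.\\
(1.2) For $c_2=3$ one has $c_3\le 1$, and equality gives
$$0\to\UU(-1)\to\OO_X(-1)^{\oplus 4}\to E\to 0.$$
(1.3) For $c_2=4$ one has $c_3\le 2$, and equality gives
$$0\to\OO_X(-2)\to\OO_X(-1)^{\oplus 3}\to E\to\OO_L(-2)\to 0.$$
(1.4) For $c_2=5$ one has $c_3\le 5$, and equality gives
$$0\to\OO_X(-2)\to\OO_X(-1)^{\oplus 3}\to E\to 0.$$
(1.5) For $c_2\ge 6$ one has $c_3\le\frac{c_2^2}{5}-10\varepsilon(\frac 12-\frac{c_2}{5})$, and equality gives
$$0\to\OO_X(-1)^{\oplus 2}\to E\to G_{-c_2}\to 0.$$
(2) For $c_1=0$ one has $c_2\ge 0$.\\
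(2.1) For $c_2=0$ one has $c_3\le 0$, and equality gives $E\cong\OO_X^{\oplus 2}$.\\
(2.2) For $c_2=1$ one has $c_3\le -2$, and equality gives
$$0\to E\to\OO_X^{\oplus 2}\to\OO_L(1)\to 0.$$
(2.3) For $c_2=2$ one has $c_3\le 0$, and equality gives
$$0\to\QQ(-1)^{\oplus 2}\to\UU^{\oplus 4}\to E\to 0.$$
(2.4) For $c_2=3$ one has $c_3\le 2$, and equality gives
$$0\to\OO_X(-1)\oplus\QQ(-1)\to\UU^{\oplus 3}\to E\to 0.$$
(2.5) For $c_2=4$ one has $c_3\le 4$, and equality gives
$$0\to\OO_X(-1)^{\oplus 2}\to\UU^{\oplus 2}\to E\to 0.$$
(2.6) For $c_2=6$ one has $c_3\le 8$, and equality gives one of
$$0\to\UU\to E\to\DD(\II_{L,H})(-2)\to 0,\qquad 0\to\UU(-1)^{\oplus 2}\to\OO_X(-1)^{\oplus 6}\to E\to 0.$$
(2.7) For $c_2=8$ one has $c_3\le 14$, and equality gives one of
$$0\to\UU\to E\to\II_{L,H}(-1)\to 0,\qquad 0\to\OO_X(-2)\to\QQ(-1)\to E\to 0,$$
$$0\to F\to E\to\OO_H(-1)\to 0\quad\text{with}\quad 0\to\UU(-1)\to\OO_X(-1)^{\oplus 4}\to F\to 0.$$
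(2.8) For $c_2\in\{5,7\}$ and for $c_2\ge 9$ one has $c_3\le\frac{c_2^2+c_2+4}{5}-10\varepsilon(-\frac{c_2}{5})$, and equality gives
$$0\to\UU\to E\to G_{2-c_2}\to 0.$$
\end{theorem}

Writing out (\ref{Gd}) for the five residues of $c_2$ modulo 5, one recovers items (1.5.1)--(1.5.5) and (2.8.1)--(2.8.5) of \cite[Theorem 1.1]{V}. Our statement differs from that theorem in two places, where the printed version is false. First, item (2.4) of \cite{V} asserts $c_3\le 0$, whereas there are $\mu$-stable sheaves with $(c_1,c_2,c_3)=(0,3,2)$. Second, the bound in item (1.5) of \cite{V} has an extra summand $-4c_2$. This is a misprint, which does not recur in the rest of that article. Examples for both points are given in Section \ref{examples}. The results of \cite{V} on tilt-semistable complexes and on moduli spaces are not considered here.

Our strategy is that of Hartshorne: we bound $h^2(E)$ by the sum of the numbers $n_t=h^1(E_S(t))$, where $S$ is a hyperplane section. We take for $S$ the \emph{generic} hyperplane section, defined over the function field of the dual projective space. Its Picard group is $\mathbb Z$, so the degree of every curve on it is divisible by 5. This forces $n_t$ to drop by at least 5 at each step, as long as it stays above 1. The resulting inequality contains all the bounds with $c_2\ge2$. When it is an equality, all groups $H^1(E(t))$ vanish. Sections then lift from $S$ to $X$ and produce the subsheaves $\OO_X(-1)^{\oplus 2}$ and $\UU$. Orlov's full exceptional collection is needed only to write resolutions for six small pairs $(c_1,c_2)$.

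Several ingredients are adaptations of known ideas. Passing to the generic hyperplane plays the role of the uniform position principle \cite{Harris}. For curves on threefolds of Picard rank one, a Castelnuovo-type bound is obtained in \cite{DRS}. Lemma \ref{restriction} is the Grauert--M\"ulich argument behind the restriction theorems of Barth \cite{Barth} and Maruyama \cite{Mar}, cf.\ \cite[Chapter 3]{HL}. Lemma \ref{kernel} uses the kernel bundle technique of \cite{GLP}. The universal extension in Lemma \ref{234} is modelled on Kuznetsov's acyclic extension of an instanton \cite{K12}.

The paper is organized as follows. Section \ref{general} collects the facts about $X$ that we use and proves a restriction lemma. In Section \ref{surface} we obtain the bounds, and in Section \ref{rank0} we characterize the sheaves $G_d$. Section \ref{special} deals with small $c_2$. Sections \ref{odd} and \ref{even} treat the general cases and finish the proof of Theorem \ref{main}. Section \ref{examples} contains the two examples.

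\medskip
\textbf{Notation.}
\begin{center}
\begin{tabular}{ r l }
$\mathbb C$ & ground field of $X$\\
$E$ & a Gieseker semistable rank two sheaf on $X$ with $c_1\in\{-1,0\}$\\
$c_1,c_2,c_3$ & Chern classes of $E$\\
$S$, $F_S$ & generic hyperplane section, and the pullback of a sheaf $F$ to it\\
$H^i_*(F)$ & $\bigoplus_{t\in\mathbb Z}H^i(F(t))$\\
$H^\bullet(F)$ & $\bigoplus_i H^i(F)$, and similarly for $\Ext^\bullet$\\
$n_t$ & $h^1(E_S(t))$\\
$N$ & $c_2-5$ if $c_1=-1$, and $c_2-7$ if $c_1=0$\\
$\varphi(a)$ & $\max(a,0)$ for an integer $a\ne0$, and $\varphi(0)=1$\\
$\Phi(a)$ & $\varphi(a)+\varphi(a-5)+\varphi(a-10)+\ldots$
\end{tabular}
\end{center}

\section{General Facts}\label{general}

We use the following standard properties of $X$, see \cite{Faenzi,K09}. One has $\Pic X=\mathbb ZH$, $H^3=5$ and $\omega_X\cong\OO_X(-2)$. In particular, all hyperplane sections are integral. In the tautological triple
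\begin{equation}\label{taut}0\to\UU\to\OO_X^{\oplus 5}\to\QQ\to 0\end{equation}
the components of the first map form a basis of $\Hom(\UU,\OO_X)$. The bundle $\UU$ has $c_1(\UU)=-1$, $c_2(\UU)=2$ and $H^\bullet(\UU)=0$, so it is $\mu$-stable and $\UU^\vee\cong\UU(1)$. The modules $H^1_*$ and $H^2_*$ vanish for both $\OO_X$ and $\UU$.

By a theorem of Orlov (\cite{Orlov}, see \cite[Section 4.1]{K09}), $(\QQ(-1),\UU,\OO_X,\OO_X(1))$ is a full exceptional collection in $\mathrm D^b(X)$. By Serre duality, so is $(\OO_X(-1),\QQ(-1),\UU,\OO_X)$. Together with (\ref{taut}), this describes two orthogonals by exceptional pairs:
\begin{equation}\label{orth}
\langle\OO_X,\OO_X(1)\rangle^\perp=\langle\QQ(-1),\UU\rangle,\qquad
\langle\UU,\OO_X\rangle^\perp=\langle\UU(-1),\OO_X(-1)\rangle.
\end{equation}

The Riemann--Roch theorem gives
\begin{equation}\label{RR}
c_3=\begin{cases}2\chi(E)+c_2-2,&c_1=-1,\\ 2\chi(E)+2c_2-4,&c_1=0,\end{cases}
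\qquad \chi(\UU,E)=6+3c_1-c_2+2\chi(E).
\end{equation}

A torsion-free rank one sheaf on $X$ has the form $\II_Z(a)$ with $\dim Z\le 1$. We put $\deg Z=0$ when $Z$ is finite or empty. For $c_1=0$, comparison of Hilbert polynomials shows that
\begin{equation}\label{Gies}
2\deg Z\ge c_2\ \text{ if }\ \II_Z\hookrightarrow E,\qquad 2\deg Z\le c_2\ \text{ if }\ E\twoheadrightarrow\II_Z.
\end{equation}

Let $x_0,\dots,x_6$ be coordinates on $\mathbb P^6$ and let $K=\mathbb C(u_1,\dots,u_6)$. The \emph{generic hyperplane section} is the surface $S\subset X_K$ given by $x_0+\sum u_ix_i=0$. It is a smooth quintic surface in $\mathbb P^5_K$ with $\omega_S\cong\OO_S(-1)$ and $H^1_*(\OO_S)=0$. All sheaves and subschemes on $S$ are defined over $K$, and dimensions and degrees are computed over $K$.

The surface $S$ is the generic fibre of the universal hyperplane section $Y\to\check{\mathbb P}^6$, and $Y$ is a $\mathbb P^5$-bundle over $X$. This has two consequences. First, $\Pic Y$ is generated by the pullbacks of the two hyperplane classes and surjects onto $\Pic S$. Therefore
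$$\Pic S=\mathbb Z\cdot\OO_S(1).$$
So torsion-free rank one sheaves on $S$ have the form $\II_Z(a)$ with $Z$ finite, and \emph{every} curve $D\in|\OO_S(1)|$ is integral. In particular, two independent linear forms on $S$ cut out a finite scheme $\Gamma$ of degree 5, with Koszul resolution
\begin{equation}\label{Koszul}0\to\OO_S(-1)\to\OO_S^{\oplus 2}\to\II_\Gamma(1)\to 0.\end{equation}

Second, the projection $S\to X$ is flat. Thus $F\mapsto F_S$ is exact and preserves torsion-freeness, reflexivity and the integers $c_1(F),c_2(F)$. For any coherent $F$ we have exact triples $0\to F_K(s-1)\to F_K(s)\to F_S(s)\to 0$. By Serre vanishing they give
\begin{equation}\label{h2}h^2(F(t))\le\sum_{s>t}h^1(F_S(s)).\end{equation}
If (\ref{h2}) is an equality, then $H^1(F_K(s-1))\to H^1(F_K(s))$ is surjective for all $s>t$.

We record four elementary lemmas.

\begin{lemma}\label{sections}
(a) Let $F$ be a torsion-free sheaf on $X$ or on $S$ whose rank one subsheaves have nonpositive first Chern class. Then two linearly independent sections of $F$ define a monomorphism $\OO^{\oplus2}\to F$.\\
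(b) Three linearly independent maps $\UU\to\OO_X$ define an exact triple
$$0\to\UU\to\OO_X^{\oplus3}\to\II_Z(1)\to0,\qquad\deg Z=3.$$
\end{lemma}

\begin{proof}
Part (a) holds because $h^0(\II_Z(a))\le1$ for $a\le0$. For (b), let $V\subset H^0(\UU^\vee)$ be the span of the three maps. All elements of $\Lambda^2V$ are decomposable, so $\Lambda^2V\to H^0(\OO_X(1))$ is injective by (a). Hence the maximal minors of $\UU\to\OO_X^{\oplus3}$ have no common divisor, and the cokernel is $\II_Z(1)$ by the Hilbert--Burch theorem. Its second Chern class is $5-2=3$.
\end{proof}

\begin{lemma}\label{curve}
Let $G$ be a pure one-dimensional sheaf on $S$ with $c_1(G)=1$. Then $h^0(G)\le\varphi(\chi(G))$ and $h^1(G)\le\varphi(-\chi(G))$.
\end{lemma}

\begin{proof}
The sheaf $G$ is torsion-free of rank one on an integral curve $D\in|\OO_S(1)|$. Here $\omega_D\cong\OO_D$ and $h^0(\OO_D)=h^1(\OO_D)=1$. If $H^0(G)\ne0$, then $\OO_D\hookrightarrow G$ and $\chi(G)\ge0$. If $H^1(G)\neq0$, then $G\hookrightarrow\OO_D$ by duality and $\chi(G)\le0$. If both groups are nonzero, then $G\cong\OO_D$.
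\end{proof}

\begin{lemma}\label{acm}
Let $R$ be a reflexive rank two sheaf on $X$ with $c_1(R)\in\{-1,0\}$. If $H^1(R_S(t))=0$ for $t\ge0$, then $H^1_*(R)=H^2_*(R)=0$.
\end{lemma}

\begin{proof}
The sheaf $R_S$ is locally free with dual $R_S(-c_1(R))$, so $H^1_*(R_S)=0$ by Serre duality. Hence $h^1(R(t))$ is nonincreasing in $t$ and $h^2(R(t))$ is nondecreasing. The former vanishes for $t\ll0$ because $R$ is reflexive, and the latter vanishes for $t\gg0$.
\end{proof}

\begin{lemma}\label{pair}
Let $(P,P')$ be an exceptional pair of vector bundles, and let $F\in\langle P,P'\rangle$ be a sheaf with $\Hom(F,P)=0$. Then there is an exact triple
$$0\to P^{\oplus a}\to P'^{\oplus b}\to F\to0.$$
\end{lemma}

\begin{proof}
There is a distinguished triangle $A^\bullet\otimes P\to B^\bullet\otimes P'\to F$, where $A^\bullet$ and $B^\bullet$ are graded vector spaces. It induces an exact sequence $0\to A^0\otimes P\to B^0\otimes P'\to F\to A^1\otimes P$, whose last map is zero.
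\end{proof}

The next lemma says how much of the semistability of $E$ survives on $S$.

\begin{lemma}\label{restriction}
(a) The sheaf $E_S$ is $\mu$-semistable.\\
(b) Let $c_1=0$ and $\II_Z\hookrightarrow E_S$. If $Z$ is empty, then $c_2\le1$. If $\deg Z=1$, then $c_2\le4$.
\end{lemma}

\begin{proof}
It is enough to consider saturated subsheaves, that is, exact triples
$$0\to\II_Z(a)\to E_S\to\II_W(c_1-a)\to0,\qquad a\ge0.$$
We must show that $a=c_1=0$ and bound $c_2=\deg Z+\deg W$.

Put $\Omega=\Omega_{S/X}$. Being a pullback from $X$, the sheaf $E_S$ carries the connection $\mathrm{id}\otimes d\colon E_S\to E_S\otimes\Omega$. By the Leibniz rule the induced map
$$\theta\colon\II_Z(a)\to\II_W(c_1-a)\otimes\Omega$$
is $\OO_S$-linear.

Suppose that $\theta=0$. In a suitable basis $e_1,e_2$ of the generic fibre of $E$, the generic fibre of $\II_Z(a)$ is spanned by $e_1+fe_2$ with $f\in\mathbb C(Y)$. The vanishing of $\theta$ says that $df=0$ over $\mathbb C(X)$. The extension $\mathbb C(Y)/\mathbb C(X)$ is purely transcendental, so $f\in\mathbb C(X)$. Therefore $\II_Z(a)$ is the pullback of a saturated subsheaf of $E$. Semistability of $E$ gives $a=c_1=0$, and (\ref{Gies}) gives $c_2\le2\deg Z$.

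Suppose that $\theta\neq0$. Then $\theta$ is multiplication by a nonzero section $s$ of $\Omega(c_1-2a)$. The differential $\sum x_i\,du_i$ of the equation of $S$ yields the Euler sequence
$$0\to\OO_S(-1)\xrightarrow{(x_1,\dots,x_6)}\OO_S^{\oplus6}\to\Omega\to0.$$
As $H^1_*(\OO_S)=0$, it follows that $a=c_1=0$ and that $s$ comes from a vector in $K^6$. So the zero scheme $p$ of $s$ is empty or a reduced $K$-point, and $\II_p\II_Z\subset\II_W$. This gives $\deg W\le1$ for empty $Z$, and $\deg W\le3$ for $\deg Z=1$.
\end{proof}

By part (a) and Serre duality, $H^2(E_S(t))=0$ for $t\ge0$. By Riemann--Roch on $S$,
\begin{equation}\label{RRS}
\chi(E_S)=2-c_2,\qquad \chi(E_S(1))=\begin{cases}2-N,&c_1=-1,\\5-N,&c_1=0.\end{cases}
\end{equation}
Lemma \ref{restriction} therefore has the following consequence.

\begin{corollary}\label{n0}
If $c_1=-1$ or $c_2\ge2$, then $H^0(E_S)=0$ and $n_0=c_2-2$. In particular, $c_1=-1$ implies $c_2\ge2$.
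\end{corollary}

\section{Sheaves with Maximal Third Chern Class}

\subsection{Sheaves on the surface.}\label{surface}
For a torsion-free sheaf $F$ on $S$ put
$$\delta(F)=5c_1(F)-h^0(F)+h^0(F(-1)).$$
Since $\chi(F)-\chi(F(-1))=5c_1(F)$, we also have
\begin{equation}\label{delta}\delta(F)=h^1(F(-1))-h^1(F)-h^2(F(-1))+h^2(F).\end{equation}
In particular, $\delta(E_S(t))=n_{t-1}-n_t$ for $t\ge1$.

\begin{lemma}\label{kernel}
Let $F$ be a torsion-free sheaf of rank at most two on $S$ which is globally generated outside a finite set, and let $\delta=\delta(F)$.\\
(a) If $\delta\le4$, then $h^1(F)\le1$. If $\delta=5$, then $h^1(F)\le2$.\\
(b) If $\delta<0$, then $\Hom(F,\OO_S)\neq0$.
\end{lemma}

\begin{proof}
Choose a smooth curve $D\in|\OO_S(1)|$ along which $F$ is locally free and globally generated. It has genus one and degree 5. Let $V$ be the image of $H^0(F)$ in $H^0(F|_D)$, and define a bundle $M$ on $D$ by
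$$0\to M^\vee\to V\otimes\OO_D\to F|_D\to0.$$
Then $M$ is globally generated, $h^1(M)=h^0(M^\vee)=0$, and
$$\deg M=5c_1(F),\qquad \deg M-\rk M=\delta+\rk F\le\delta+2.$$
For $j\ge1$ all sections of $\OO_D(j)$ lift to $S$. So the image of $H^0(F(j))$ in $H^0(F|_D(j))$ contains that of $V\otimes H^0(\OO_D(j))$, and has codimension at most $h^1(M^\vee(j))=h^0(M(-j))$. Thus $h^1(F(j-1))\le h^1(F(j))+h^0(M(-j))$.

Let $M'\subset M$ be the part of the Harder--Narasimhan filtration with slopes at least 5. For $j\ge1$ every map $\OO_D(j)\to M$ lands in $M'$. Summing over $j$, we get
\begin{equation}\label{sum}h^1(F)\le\sum_{j\ge1}h^0(M'(-j)).\end{equation}
The bundle $M''=M/M'$ is globally generated and has $H^1(M'')=0$. If it is nonzero, it is therefore nontrivial, and $\deg M''=h^0(M'')>\rk M''$. Hence
$$4\rk M'\le\deg M'-\rk M'\le\delta+2,$$
and the last inequality is strict unless $M'=M$.

(a) Assume $\delta\le5$. By (\ref{sum}) we may suppose that $M'\ne0$, and then $M'$ is a line bundle. If $M'\neq M$, then $\deg M'\le\delta+2$. If $M'=M$, then $\deg M'\le8$ is divisible by 5, so it equals 5. In both cases $\deg M'(-1)\le\max(0,\delta-3)$ and $\deg M'(-2)<0$, and we conclude by (\ref{sum}).

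(b) Here $M'=0$, so $h^1(F)=0$. By (\ref{delta}) the space $H^2(F(-1))\cong\Hom(F,\OO_S)^\vee$ is nonzero.
\end{proof}

We can now prove the main estimate.

\begin{proposition}\label{estimate}
If $c_2\ge2$, then $n_t\le\varphi(N+5-5t)$ for all $t\ge1$.
\end{proposition}

\begin{proof}
We argue by induction on $t$. For $c_1=0$ we start from $t=0$, where $n_0=N+5$ by Corollary \ref{n0}. For $c_1=-1$ we start from $t=1$. If $h^0(E_S(1))<2$, then $n_1<N$ by (\ref{RRS}). Otherwise Lemma \ref{sections}~(a) gives an exact triple $0\to\OO_S^{\oplus2}\to E_S(1)\to G\to0$. A subsheaf $T\subset G$ of finite length lifts to $E_S(1)$, because $\Ext^1(T,\OO_S)=0$. So $G$ is pure. As $\chi(G)=-N$, Lemma \ref{curve} gives $n_1=h^1(G)\le\varphi(N)$.

Now put $F=E_S(t)$ and assume that $k=c_1(F)\ge2$. Note that $k=2$ means $c_1=0$ and $t=1$. The inductive step follows from the two claims below, since together they show that $n_{t-1}\le\varphi(a)$ implies $n_t\le\varphi(a-5)$.

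\smallskip
\emph{Claim 1. If $n_t\ge1$, then $n_{t-1}\ge5$.}

Take a nonzero class $\xi\in\Ext^1(F,\OO_S(-1))\cong H^1(F)^\vee$. Multiplication by $\xi$ maps the six-dimensional space $H^0(\OO_S(1))$ to $\Ext^1(F,\OO_S)$, which has dimension $n_{t-1}$. If $n_{t-1}\le4$, then two independent linear forms annihilate $\xi$. By (\ref{Koszul}) the class $\xi$ comes from a nonzero map $F\to\II_\Gamma(1)$. Since $F$ is $\mu$-semistable, we have $k=2$, the image is $\II_W(1)$ with $W\supset\Gamma$, and the kernel is some $\II_Z(1)$. Thus
$$\deg Z+5\le c_2=n_0+2\le6.$$
So $\deg Z\le1$ and $c_2\ge5$, contrary to Lemma \ref{restriction}~(b).

\smallskip
\emph{Claim 2. If $n_t\ge2$, then $n_{t-1}\ge n_t+5$.}

Suppose that $\delta(F)\le4$, and let $F'\subset F$ be the subsheaf generated by $H^0(F)$. By Lemma \ref{kernel}~(a) the support of $F/F'$ is not finite. Hence $c_1(F')\le k-1$ if $\rk F'=2$. The same holds for $\rk F'<2$, by semistability. On the other hand,
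$$h^0(F')-h^0(F'(-1))\ge h^0(F)-h^0(F(-1))\ge5k-4.$$
So $\delta(F')<0$, and Lemma \ref{kernel}~(b) provides a nonzero map $F'\to\OO_S$. It is a split epimorphism, as $F'$ is globally generated. Since $h^0(F')>1$, we obtain $F'\cong\OO_S\oplus\II_Z(a)$, where $2a\le k$. Restriction to a curve $D\in|\OO_S(1)|$ disjoint from $Z$ gives
$$5k-5\le h^0(\II_Z(a))-h^0(\II_Z(a-1))\le h^0(\OO_D(a))=\varphi(5a).$$
Therefore $a\ge k-1$, which forces $k=2$, $a=1$ and $h^0(\II_Z(1))\ge5$. So $Z$ lies on five independent hyperplanes of $\mathbb P^5_K$, and $\deg Z\le1$. But $c_2=n_0+2\ge7$ by Claim 1, again contrary to Lemma \ref{restriction}~(b).
\end{proof}

\begin{corollary}\label{bound}
If $c_2\ge2$, then $\chi(E)\le\Phi(N)$. When equality holds, we have
$$H^1_*(E)=0,\qquad h^2(E)=\Phi(N),\qquad H^0(E(1))\otimes K\cong H^0(E_S(1)),$$
and $n_t=\varphi(N+5-5t)$ for all $t\ge1$.
\end{corollary}

\begin{proof}
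Semistability and Serre duality give $H^0(E)=H^3(E)=0$. By (\ref{h2}),
$$\chi(E)=h^2(E)-h^1(E)\le h^2(E)\le\sum_{t\ge1}n_t\le\Phi(N).$$
Suppose that all these are equalities. Then $h^1(E)=0$, and $h^1(E(t))\le h^1(E(t-1))$ for $t\ge1$. For $t\le0$ we have $h^1(E(t-1))\le h^1(E(t))$, because $H^0(E_S(t))=0$. So $H^1_*(E)=0$, and the other assertions follow.
\end{proof}

We call $E$ \emph{extremal} if $c_2\ge2$ and $\chi(E)=\Phi(N)$.

\subsection{Rank zero sheaves.}\label{rank0}
The sheaves (\ref{Gd}) can be recognized by their cohomology.

\begin{lemma}\label{torsion}
Let $G$ be a sheaf on $X$ of rank zero with $c_1(G)=1$, such that $H^1_*(G)=0$ and $H^0(G(t))=0$ for $t\ll0$. Put $d=\chi(G_S)$. If $d=-5t$ for an integer $t$, assume also that $H^1(G_S(t))\ne0$. Then $G$ has the form $G_d$.
\end{lemma}

\begin{proof}
By Serre duality, the vanishing of $H^0(G(t))$ and $H^1(G(t))$ for $t\ll0$ means that $\mathcal Ext^i(G,\OO_X)=0$ for $i=2,3$. So $G$ is a Cohen--Macaulay sheaf of pure dimension two. As $c_1(G)=1$, it is torsion-free of rank one on a hyperplane section $H$. Put
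$$G^*=\mathcal Hom_H(G,\OO_H)\cong\DD(G)(-1).$$
Since $\omega_H\cong\OO_H(-1)$, duality for Cohen--Macaulay sheaves gives $G^{**}\cong G$ and $H^i(G^*(t))\cong H^{2-i}(G(-1-t))^\vee$. So $G^*$ satisfies the same vanishing conditions, and $\chi(G^*_S)=-d$. Twisting by $\OO_X(1)$ increases $d$ by 5. We may therefore assume that $d\in\{0,1,2\}$.

By Lemma \ref{curve} we have $H^0(G_S(t))=0$ for $t<0$, while $H^0(G_S)\ne0$. As $H^1(G(-1))=0$, the sheaf $G$ has a nonzero section. Dualizing $\OO_H\hookrightarrow G$, we identify $G^*$ with an ideal $\II_{Z,H}$, where $\deg Z=d$. The scheme $Z$ has no isolated or embedded points, since $H^1_*(G^*)=0$ implies $H^0(\OO_Z(t))=0$ for $t<0$. For $d=0$ it follows that $Z$ is empty and $G\cong\OO_H$.

For $d\in\{1,2\}$, Lemma \ref{curve} and (\ref{h2}) give $H^2(G(-1))=0$. Hence
$$h^0(\II_{Z,H}(1))=h^2(G(-2))=h^1(G_S(-1))=5-d.$$
So $Z\subset H\subset\mathbb P^5$ lies in a linear subspace $\mathbb P^d$. Thus $Z$ is a line for $d=1$ and a conic for $d=2$, and $G\cong\DD(\II_{Z,H})(-1)$.
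\end{proof}

\begin{corollary}\label{quotient}
Let $E$ be extremal and let $A\subset E$ be a subsheaf.\\
(a) If $c_1=-1$ and $A\cong\OO_X(-1)^{\oplus2}$, then $E/A$ has the form $G_{-c_2}$.\\
(b) If $c_1=0$, $c_2\ge5$ and $A\cong\UU$, then $E/A$ has the form $G_{2-c_2}$.
\end{corollary}

\begin{proof}
The sheaf $G=E/A$ satisfies the vanishing conditions of Lemma \ref{torsion}, since $H^1_*(E)=H^1_*(A)=H^2_*(A)=0$. The number $\chi(G_S)$ is $-c_2$ in (a) and $2-c_2$ in (b), that is, $-N-5$ in both cases. If it equals $-5t$, then $t\ge1$ and $n_t=\varphi(0)=1$. As $H^1_*(A_S)=0$, this gives $H^1(G_S(t))\ne0$.
\end{proof}

\subsection{Special cases.}\label{special}
We begin with the cases not covered by Corollary \ref{bound}.

\begin{lemma}\label{01}
If $c_1=0$, then $c_2\ge0$, and items (2.1) and (2.2) of Theorem \ref{main} hold.
\end{lemma}

\begin{proof}
Assume that $c_2\le1$. Put $R=E^{\vee\vee}$ and $T=R/E$, and let $T_0\subset T$ be the largest subsheaf of finite length. The sheaf $T/T_0$ is zero or of pure dimension one, and its multiplicity is $c_2-c_2(R)$.

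The $\mu$-semistable bundle $R_S$ has $H^2(R_S)=0$ and $\chi(R_S)=2-c_2(R)>0$. A section gives an exact triple $0\to\OO_S\to R_S\to\II_W\to0$ with $\deg W=c_2(R)$. Therefore $0\le c_2(R)\le c_2\le 1$, and $H^1(R_S(t))=0$ for $t\ge0$. By Lemma \ref{acm}, $h^0(R)=h^0(R_S)=2-c_2(R)$. If $c_2(R)=0$, Lemma \ref{sections}~(a) gives $\OO_X^{\oplus2}\hookrightarrow R$. This is an isomorphism, because both sheaves are reflexive with trivial determinant.

For $c_2=0$ we get $R\cong\OO_X^{\oplus2}$, $T=T_0$ and $c_3=-2h^0(T_0)$. This proves (2.1).

For $c_2=1$ the map $H^0(R)\to H^0(T/T_0)$ is injective. Indeed, a nonzero element of its kernel would give $\II_Z\hookrightarrow E$ with $\deg Z=0$, against (\ref{Gies}). So $T\neq T_0$. It follows that $R\cong\OO_X^{\oplus2}$ and $T/T_0\cong\OO_L(a)$ for a line $L$ and some $a\ge1$. By (\ref{RR}) we have $c_3=-2a-2h^0(T_0)$, which proves (2.2).
\end{proof}

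For extremal sheaves with small $c_2$ we need a vanishing lemma.

\begin{lemma}\label{vanishing}
(a) If $h^2(E)\le2$, then $\Ext^2(\UU,E)=\Ext^3(\UU,E)=0$.\\
(b) If $c_1=0$, $c_2\le5$ and $h^2(E(-1))\le2$, then $\Ext^1(E,\UU(-1))=0$.
\end{lemma}

\begin{proof}
We have $\Ext^3(\UU,E)^\vee\cong\Hom(E,\UU(-2))=0$ and $\Ext^2(\UU,E)^\vee\cong\Ext^1(E,\UU(-2))$. Put $k=2$ in case (a) and $k=1$ in case (b), and suppose that $0\ne\xi\in\Ext^1(E,\UU(-k))$. Multiplication by $\xi$ maps the five-dimensional space $\Hom(\UU,\OO_X)$ to
$$\Ext^1(E,\OO_X(-k))\cong H^2(E(k-2))^\vee.$$
So three independent maps annihilate $\xi$. By Lemma \ref{sections}~(b), the class $\xi$ comes from a nonzero map $E\to\II_Z(1-k)$ with $\deg Z=3$. This contradicts $\mu$-semistability in case (a) and (\ref{Gies}) in case (b).
\end{proof}

\begin{lemma}\label{234}
An extremal sheaf $E$ with $c_1=0$ and $c_2\le4$ has a resolution
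$$0\to\OO_X(-1)^{\oplus(c_2-2)}\oplus\QQ(-1)^{\oplus(4-c_2)}\to\UU^{\oplus(6-c_2)}\to E\to0.$$
\end{lemma}

\begin{proof}
By Corollary \ref{bound}, $H^\bullet(E)=0$. Hence $h^i(E(-1))=h^{i-1}(E_S)$, which equals $c_2-2$ for $i=2$ and vanishes otherwise. A basis of $\Ext^1(E,\OO_X(-1))\cong H^2(E(-1))^\vee$ defines an extension
$$0\to\OO_X(-1)^{\oplus(c_2-2)}\to E'\to E\to0$$
with $H^\bullet(E')=H^\bullet(E'(-1))=0$. By (\ref{orth}), $E'\in\langle\QQ(-1),\UU\rangle$.

Serre duality gives $\Ext^\bullet(E',\OO_X(-1))=0$. Using (\ref{taut}), the vanishing $H^\bullet(\UU)=0$ and Lemma \ref{vanishing}~(b) in turn, we find
$$\Hom(E',\QQ(-1))\cong\Ext^1(E',\UU(-1))\cong\Ext^1(E,\UU(-1))=0.$$
Lemma \ref{pair} gives $0\to\QQ(-1)^{\oplus a}\to\UU^{\oplus b}\to E'\to0$. Comparing ranks and first Chern classes, we get $a=4-c_2$ and $b=6-c_2$. The kernel of $\UU^{\oplus b}\to E$ is an extension of $\OO_X(-1)^{\oplus(c_2-2)}$ by $\QQ(-1)^{\oplus a}$. It splits, since $H^1(\QQ)=0$ by (\ref{taut}).
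\end{proof}

\begin{lemma}\label{small}
Let $E$ be extremal.\\
(a) If $c_1=-1$ and $c_2\le3$, then $E$ is as in items (1.1) and (1.2) of Theorem \ref{main}.\\
(b) If $c_1=0$ and $5\le c_2\le9$, then either $E$ has a subsheaf isomorphic to $\UU$, or $c_2\in\{6,8\}$ and $E$ is given by the second sequence of (2.6) or by the second or third sequence of (2.7).
\end{lemma}

\begin{proof}
Corollary \ref{bound} and (\ref{RR}) give the following values.
$$\begin{array}{c|ccccccc}
(c_1,c_2)&(-1,2)&(-1,3)&(0,5)&(0,6)&(0,7)&(0,8)&(0,9)\\ \hline
h^2(E)&0&0&0&0&1&1&2\\
\chi(\UU,E)&1&0&1&0&1&0&1
\end{array}$$
In all these cases a nonzero map $\UU\to E$ is injective. Indeed, by the slope inequalities a rank one image is possible only for $c_1=0$ and has the form $\II_Z$. The kernel is then $\OO_X(-1)$, so $\deg Z=c_2(\UU)=2$, against (\ref{Gies}). If $c_1=-1$, an inclusion $\UU\subset E$ forces $c_2\le2$. It is then an isomorphism, because the two sheaves have the same Chern classes.

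It remains to treat the case $\Hom(\UU,E)=0$. By Lemma \ref{vanishing}~(a) and the table, $(c_1,c_2)$ is one of $(-1,3)$, $(0,6)$, $(0,8)$, and $\Ext^\bullet(\UU,E)=0$.

In the first two cases we also have $H^\bullet(E)=0$, and $\Hom(E,\UU(-1))=0$ by semistability. By (\ref{orth}) and Lemma \ref{pair} there is an exact triple
$$0\to\UU(-1)^{\oplus a}\to\OO_X(-1)^{\oplus b}\to E\to0.$$
The rank and $c_1$ give $(a,b)=(1,4)$ and $(2,6)$, respectively.

In the case $(0,8)$, a generator of $\Ext^1(E,\OO_X(-2))\cong H^2(E)^\vee$ defines a nonsplit extension
$$0\to\OO_X(-2)\to E'\to E\to0$$
with $H^\bullet(E')=0$ and $\Ext^\bullet(\UU,E')=0$. We claim that $\Hom(E',\UU(-1))=0$. A nonzero map $f\colon E'\to\UU(-1)$ is nonzero on $\OO_X(-2)$, since $\Hom(E,\UU(-1))=0$. As $H^0(\UU)=0$, the quotient of $\UU(-1)$ by $f(\OO_X(-2))$ has the form $\II_Z(-1)$, and this sheaf receives no nonzero map from $E$. So $f$ takes values in $f(\OO_X(-2))$ and splits the extension, a contradiction.

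Now (\ref{orth}) and Lemma \ref{pair} give $0\to\UU(-1)\to\OO_X(-1)^{\oplus5}\to E'\to0$. Let $j$ be the dimension of the span of the five components of the first map. Then
$$E'\cong F_j\oplus\OO_X(-1)^{\oplus(5-j)},\qquad F_j=\OO_X(-1)^{\oplus j}/\UU(-1).$$
Since $E'$ is torsion-free, $j\ge3$. For $j=3$, Lemma \ref{sections}~(b) shows that $F_3\cong\II_Z$ with $\deg Z=3$. This sheaf has no nonzero map to $\OO_X(-2)$, so it embeds in $E$, against (\ref{Gies}). For $j=5$ we have $E'\cong\QQ(-1)$, which gives the second sequence of (2.7). For $j=4$ the component $\OO_X(-2)\to\OO_X(-1)$ is nonzero, since $\OO_X(-1)$ is not a quotient of $E$. This gives $0\to F_4\to E\to\OO_H(-1)\to0$.
\end{proof}

\subsection{General case with $c_1=-1$.}\label{odd}

\begin{proposition}\label{oddprop}
An extremal sheaf $E$ with $c_1=-1$ is an extension
$$0\to\OO_X(-1)^{\oplus2}\to E\to G_{-c_2}\to0.$$
For $c_2=4$ and $c_2=5$ it is as in items (1.3) and (1.4) of Theorem \ref{main}.
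\end{proposition}

\begin{proof}
By Corollary \ref{bound} and (\ref{RRS}) we have $h^0(E(1))=2-N+\varphi(N)\ge2$. The extension is now provided by Lemma \ref{sections}~(a) and Corollary \ref{quotient}.

For $c_2=5$ the quotient is $\OO_H(-1)$. For $c_2=4$ it is $\II_{L,H}^*(-1)$. Since $\mathcal Ext^1_H(\OO_L,\OO_H)\cong\omega_L(1)\cong\OO_L(-1)$, dualizing $\II_{L,H}\subset\OO_H$ gives
$$0\to\OO_H(-1)\to G_{-4}\to\OO_L(-2)\to0.$$
In both cases the map $\OO_X(-1)\to\OO_H(-1)\subset G_{-c_2}$ lifts to $E$, because $H^1(\OO_X)=0$. By the Snake Lemma, the resulting map $\OO_X(-1)^{\oplus3}\to E$ has kernel $\OO_X(-2)$. Its cokernel is zero for $c_2=5$ and is $\OO_L(-2)$ for $c_2=4$.
\end{proof}

\subsection{General case with $c_1=0$.}\label{even}

\begin{proposition}\label{evenprop}
Let $E$ be extremal with $c_1=0$ and $c_2\ge10$. Then the image $F$ of the evaluation map $H^0(E(1))\otimes\OO_X(-1)\to E$ is isomorphic to $\UU$.
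\end{proposition}

\begin{proof}
We have $n_0=N+5$ and $n_1=N\ge3$. Hence $\delta(E_S(1))=5$, and $h^0(F(1))=h^0(E_S(1))=5$ by Corollary \ref{bound} and (\ref{RRS}). The sections of $E_S(1)$ generate $F_S(1)$. So by Lemma \ref{kernel}~(a) the support of $E/F$ contains a surface.

Every rank one subsheaf $J\subset E$ has $h^0(J(1))\le2$. This is clear if $c_1(J)<0$. Otherwise $J_S\cong\II_Z$ with $\deg Z\ge5$, by (\ref{Gies}). If two independent linear forms vanish on $Z$, then $Z$ is their complete intersection $\Gamma$. Thus $h^0(J(1))\le h^0(\II_Z(1))\le2$ by (\ref{Koszul}).

It follows that $F$ has rank two, and hence $c_1(F)\le-1$. It also follows that every torsion-free rank one quotient $J'$ of $F$ has $h^0(J'(1))\ge3$, so $c_1(J')\ge0$. Applying this to the quotient by the saturation of a subsheaf $\OO_X(-1)\subset F$, we get $c_1(F)\ge-1$. Thus $c_1(F)=-1$ and $F$ is $\mu$-stable.

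Put $R=F^{\vee\vee}$ and $N'=c_2(R)-5$. Corollary \ref{n0} and Proposition \ref{estimate}, applied to $R$, give $N'\ge-3$ and
$$5\le h^0(R(1))\le h^0(R_S(1))\le2-N'+\varphi(N').$$
This forces $N'=-3$. Then $c_2(R)=2$ and $H^1(R_S(t))=0$ for all $t\ge0$. By Lemma \ref{acm} we have $\chi(R)=0$, so $R$ is extremal, and $R\cong\UU$ by Lemma \ref{small}~(a). Finally, $F(1)$ contains the five-dimensional space $H^0(\UU(1))$, which generates $\UU(1)$. Hence $F=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bounds on $c_2$ and items (2.1), (2.2) are Corollary \ref{n0} and Lemma \ref{01}. Let $c_2\ge2$. Put $e(N)=0,6,4,4,6$ for $N\equiv0,1,2,3,4\pmod5$, respectively. For both values of $c_1$ one has $e(N)=50\,\varepsilon(\frac{c_1^2}{2}-\frac{c_2}{5})$. Moreover,
$$10\,\Phi(N)=N^2+5N+10-e(N)\qquad\text{for }N\ge-4.$$
Indeed, this is immediate for $-4\le N\le0$, and for $N\ge1$ both sides increase by $10N$ when we pass from $N-5$ to $N$. By (\ref{RR}), the inequality $\chi(E)\le\Phi(N)$ of Corollary \ref{bound} becomes
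$$c_3\le\frac{c_2^2-e(N)}{5}\quad(c_1=-1),\qquad c_3\le\frac{c_2^2+c_2+4-e(N)}{5}\quad(c_1=0,\ c_2\ge3).$$
The first bound equals $0,1,2,5$ for $c_2=2,3,4,5$, and the second equals $2,4,8,14$ for $c_2=3,4,6,8$. In the remaining case $(c_1,c_2)=(0,2)$ we have $\Phi(-5)=0$, so $c_3\le0$. These are the bounds of the theorem, and equality means that $E$ is extremal.

For $c_1=-1$, extremal sheaves are described by Lemma \ref{small}~(a) and Proposition \ref{oddprop}. For $c_1=0$ and $c_2\le4$ they are described by Lemma \ref{234}. For $c_1=0$ and $c_2\ge5$, Lemma \ref{small}~(b) and Proposition \ref{evenprop} give either one of the additional sequences in (2.6) and (2.7), or a subsheaf $\UU\subset E$. In the latter case $E/\UU$ has the form $G_{2-c_2}$ by Corollary \ref{quotient}. This is the sequence of (2.8), or the first sequence of (2.6) or (2.7).
\end{proof}

\section{Two Examples}\label{examples}

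Here we justify the two changes made to the statement of \cite[Theorem 1.1]{V}.

\begin{proposition}
The cokernel $F$ of a general map $\OO_X(-1)\to\QQ^\vee$ is a $\mu$-stable reflexive rank two sheaf with Chern classes $(0,3,2)$.
\end{proposition}

\begin{proof}
The rank three bundle $\QQ^\vee(1)\cong\Lambda^2\QQ$ is globally generated, so its general section vanishes on a finite set. Hence $F$ has homological dimension at most one and is locally free outside a finite set. It is therefore reflexive. Let $L$ and $P$ denote the classes of a line and of a point. From $c(\UU)=1-H+2L$ and (\ref{taut}) we get $c(\QQ)=1+H+3L+P$, so
$$c(F)=\frac{1-H+3L-P}{1-H}=1+3L+2P.$$
The dual of (\ref{taut}) shows that $H^0(\QQ^\vee)=0$. Hence $H^0(F)=0$, and $F$ is $\mu$-stable.
\end{proof}

Thus the bound in our item (2.4) is attained. The class $\mathrm{ch}_{\le2}(\QQ^\vee)=3-H-\frac1{10}H^2$ does arise in the proof of \cite[Lemma 3.13]{V}, where it is discarded because of the position of its wall. By \cite[Proposition 2.3 (1)]{V}, however, this wall is $\alpha^2+(\beta+\frac45)^2=\frac1{25}$, which lies in the relevant region $\beta<0$.

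As for item (1.5), take four disjoint lines $L_i\subset X$. Since $\UU|_{L_i}\cong\OO_{L_i}\oplus\OO_{L_i}(-1)$, there is an epimorphism $\UU\to\bigoplus_i\OO_{L_i}(-1)$. Its kernel is $\mu$-stable with Euler characteristic zero, so by (\ref{RR}) it has Chern classes $(-1,6,4)$. With the summand $-4c_2$, the bound for $c_2=6$ would read $c_3\le-18$.

\end{document}
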